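\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem*{theorem*}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\renewcommand{\bar}{\overline}
\newcommand{\FF}{\mathbb{F}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\Zl}{\bar{\ZZ}_l}
\newcommand{\Oc}{\mathcal{O}}
\newcommand{\Cc}{\mathcal{C}}
\newcommand{\Fc}{\mathcal{F}}
\newcommand{\Nc}{\mathcal{N}}
\newcommand{\Sc}{\mathcal{S}}
\newcommand{\Zc}{\mathcal{Z}}
\newcommand{\pf}{\mathfrak{p}}
\newcommand{\rhobar}{\bar{\rho}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\Ind}{\operatorname{Ind}}
\newcommand{\Spec}{\operatorname{Spec}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\St}{\operatorname{St}}

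\title[Breuil--M\'ezard for $GL_2$ when $l\neq p$]
{A short proof of the Breuil--M\'ezard conjecture for $GL_2$ when $l\neq p$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short local proof of Shotton's $l\neq p$ analogue of the
Breuil--M\'ezard conjecture for two-dimensional mod $l$ representations of the
Galois group of a $p$-adic field. No deformation ring is computed, and no
representation of $GL_2(\Oc_F)$ is decomposed modulo $l$. The proof applies to
all residual representations and also covers $l=2$.
\end{abstract}

\maketitle

\section{Introduction}

Fix distinct primes $l$ and $p$, a finite extension $F/\QQ_p$ with ring of
integers $\Oc_F$ and absolute Galois group $G_F$, and a sufficiently large
finite extension $E/\QQ_l$ with residue field $\FF$. Consider a continuous
representation
\[ \rhobar:G_F\to GL_2(\FF) \]
and its universal lifting ring $R^\square(\rhobar)$.

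An inertial type $\tau$ gives rise to two objects in characteristic $l$. One is
a cycle $\Cc(\rhobar,\tau)$ on the special fibre of $\Spec R^\square(\rhobar)$,
obtained by specialising the lifts of type $\tau$
(definition~\ref{def:cycle}). The other is the reduction of an irreducible
representation $\sigma(\tau)$ of $GL_2(\Oc_F)$ (section~\ref{sec:Ktypes}).
Writing $m(\theta,\bar{\sigma(\tau)})$ for the Jordan--H\"older multiplicities
of this reduction, we prove the following (theorem~\ref{thm:BM}).

\begin{theorem*}
There are effective cycles $\Cc(\rhobar,\theta)$, indexed by the irreducible
smooth $\bar\FF$-representations $\theta$ of $GL_2(\Oc_F)$, such that every
inertial type $\tau$ satisfies
\[ \Cc(\rhobar,\tau)=\sum_\theta m(\theta,\bar{\sigma(\tau)})\,\Cc(\rhobar,\theta). \]
\end{theorem*}

For odd $l$ this is the main theorem of \cite{Sho16}, which is modelled on the
conjecture of \cite{BM02} in the geometric form of \cite{EG14}. The proof in
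\cite{Sho16} finds equations for every fixed-type deformation ring, case by
case according to the size of the residue field modulo $l$ and the shape of
$\rhobar$. It then determines the reductions of all the $\sigma(\tau)$ and the
congruences among them. Shotton later proved a version for $GL_n$ and odd $l$
by Taylor--Wiles--Kisin patching \cite{Sho18}. He also gave a local proof for
$GL_n$ in the tame case, by computing the deformation rings at general points
of a moduli space \cite{Sho22}. The case $l=2$ of the theorem is conjectured in
\cite[remark~4.4]{Sho16}. For tame $\rhobar$ it falls under \cite{Sho22}; we
know of no earlier treatment of the wild case.

Our method is to write
\[ \Cc(\rhobar,\tau)=\sum_i\dim\Hom(\Pi_i,\sigma(\tau))\,\Cc_i \]
with at most two terms, where the $\Cc_i$ are effective cycles and the $\Pi_i$
are representations with projective lattices. Brauer reciprocity then gives the
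theorem, including effectivity. When wild inertia acts by scalars, the formula
comes from two charts on a space of pairs of matrices, according as inertia or
Frobenius is regular. Otherwise, a finite $l$-group acts on
$R^\square(\rhobar)$, trivially on the special fibre and simply transitively on
the types that occur. All these types therefore have the same cycle, which we
need not identify, and the sum of their $\sigma(\tau)$ is induced from a
subgroup of pro-order prime to $l$. The facts about types that we quote are all
in characteristic zero, and come from \cite{Hen02} and \cite{BH06}. We do not
recover the presentations or the Cohen--Macaulay statements of \cite{Sho16}.

The closest earlier work is \cite{Sho22}, and our tame argument is an
elementary version of its strategy. Passing to general points of the space of
pairs of matrices goes back to \cite[section~7]{Sho18}. Smoothness where
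inertia is regular, and the use of a summand of the Gelfand--Graev
representation, are in \cite{Sho22}, where the latter idea is credited to
Helm. The integrality of the idempotent defining that summand is a case of a
theorem of Brou\'e and Michel \cite{BM89}; we check it directly. In the wild
case, the decomposition under wild inertia follows
\cite[section~2.4.4]{CHT08}, and our group action extends the twisting of
\cite[lemma~2.4]{Sho16}. The induction identity in lemma~\ref{lem:induced}
also occurs in \cite[section~6.2]{Sho16}, as a step towards irreducibility
modulo $l$. Here it replaces that whole analysis.

Section~\ref{sec:prelim} fixes notation and proves two lemmas on projective
lattices, and section~\ref{sec:types} recalls the types. In
section~\ref{sec:BM} we deduce the theorem from four propositions. The two
about cycles are proved in section~\ref{sec:calc}, and the two about
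representations in section~\ref{sec:proj}.

\section{Preliminaries}
\label{sec:prelim}

\subsection{Fields and Galois groups.}

Let $\pf$ be the maximal ideal of $\Oc_F$ and $k$ its residue field, of order
$q$. Write $P_F\subset I_F\subset G_F$ for wild inertia and inertia. By
Iwasawa's theorem \cite[theorem~7.5.3]{NSW08}, $G_F/P_F$ is the profinite
completion of
\begin{equation}\label{eq:tame}
\langle \phi,s\mid \phi s\phi^{-1}=s^q\rangle,
\end{equation}
where $s$ topologically generates $I_F/P_F$. For a finite extension $M/F$ we
use class field theory to identify characters of $M^\times$ with characters of
the Weil group of $M$. Characters of $\Oc_M^\times$, and of the multiplicative
group $k_M^\times$ of the residue field, then give characters of $I_M$.

Let $\Oc$ be the ring of integers of $E$, let $\lambda$ be a uniformiser, and
let $\Zl$ be the ring of integers of $\bar E$. As in
\cite[sections~3.2 and~4]{Sho16}, $E$ is taken to be large. We use only that
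$E$ contains the $(q^2-1)$th roots of unity and that $\FF$ contains the
eigenvalues of the elements of $\rhobar(P_F)$.

\subsection{Deformation rings and cycles.}

The ring $R=R^\square(\rhobar)$ pro-represents the functor of continuous lifts
$G_F\to GL_2(A)$ of $\rhobar$, on artinian local $\Oc$-algebras $A$ with
residue field $\FF$. Put $\bar R=R/\lambda$. By an $\bar E$-point of $R$ we
mean a continuous $\Oc$-algebra map $R\to\bar E$; it gives a lift of $\rhobar$
to the integers of a finite extension of $E$. The kernel of reduction on $GL_2$
is pro-$l$, so on any lift $P_F$ acts through the finite $p$-group
$\rhobar(P_F)$.

For a noetherian scheme $Y$, let $\Zc^4(Y)$ be the free abelian group on its
four-dimensional integral closed subschemes. For a closed subscheme $Y'$, let
$Z^4(Y')\in\Zc^4(Y)$ be the sum of the four-dimensional irreducible components
of $Y'$, counted with multiplicity. We use the same notation for rings. The
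ring $\bar R$ is equidimensional of dimension four \cite[theorem~2.5]{Sho18},
so elements of $\Zc^4(\bar R)$ are formal sums of its irreducible components.
This explains the statement of the theorem, but is not used in the proof.

\subsection{Projective lattices.}

Let $K=GL_2(\Oc_F)$ and $K(n)=1+M_2(\pf^n)$. Representations of $K$ and of its
open subgroups are smooth and finite-dimensional, and are over $\bar E$ unless
we say otherwise. Call a representation of $K$ \emph{$l$-projective} if it has
a stable $\Zl$-lattice that is a projective $\Zl[K/K(n)]$-module for all large
$n$. The first lemma is Brauer reciprocity.

\begin{lemma}\label{lem:brauer}
If $\Pi$ is $l$-projective, then there are integers $d_\Pi(\theta)\geq0$,
indexed by the irreducible $\bar\FF$-representations $\theta$ of $K$, such that
every representation $\sigma$ of $K$ satisfies
\[ \dim\Hom_K(\Pi,\sigma)=\sum_\theta m(\theta,\bar\sigma)\,d_\Pi(\theta). \]
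\end{lemma}

\begin{proof}
Let $Q\subset\Pi$ be a projective lattice and put
$d_\Pi(\theta)=\dim\Hom_K(Q,\theta)$. Choose a stable lattice $L\subset\sigma$,
and take $n$ so large that $K(n)$ acts trivially on $L$ and $Q$ is a summand of
a finite free $\Zl[K/K(n)]$-module. Then $\Hom_K(Q,L)$ is free over $\Zl$ and
its formation commutes with base change. Hence
$\dim\Hom_K(\Pi,\sigma)=\dim\Hom_K(Q,L\otimes\bar\FF)$. Finally,
$\Hom_K(Q,-)$ is exact on $\bar\FF[K/K(n)]$-modules.
\end{proof}

\begin{lemma}\label{lem:induced}
Let $J\subset K$ be an open subgroup, $J\to A$ a surjection onto a finite
abelian group with pro-$p$ kernel, and $\Lambda$ a representation of $J$. Then
\[ \bigoplus_\nu\Ind_J^K(\Lambda\otimes\nu), \]
where $\nu$ runs over the characters of $A$ of $l$-power order, is
$l$-projective.
\end{lemma}

\begin{proof}
Let $H\subset J$ be the preimage of the prime-to-$l$ part of $A$. The $\nu$ are
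the characters of $J/H$, so the sum is $\Ind_H^K(\Lambda|_H)$. As $H$ has
pro-order prime to $l$, any stable lattice in $\Lambda|_H$ is projective over
$\Zl[H/K(n)]$ for large $n$. Induction preserves projectivity.
\end{proof}

\section{Types}
\label{sec:types}

\subsection{Inertial types.}

An \emph{inertial type} is the isomorphism class $\tau=(r,N)$ of the
restriction to $I_F$ of a two-dimensional Weil--Deligne representation over
$\bar E$. If $N\neq0$ then $r$ is scalar. A continuous representation
$G_F\to GL_2(\bar E)$ has a type, through its Weil--Deligne representation, and
two such representations have the same type exactly when they are isomorphic on
$I_F$.

Call $\tau$ \emph{tame} if $r$ is trivial on $P_F$, and in that case let
$f_\tau$ be the characteristic polynomial of $r(s)$. By \eqref{eq:tame} its
roots are permuted by $\zeta\mapsto\zeta^q$. They are thus $(q^2-1)$th roots of
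unity, and $f_\tau\in\Oc[t]$. There are four kinds of tame type:
\begin{itemize}
\item \emph{scalar}: the roots are equal and $N=0$;
\item \emph{special}: the roots are equal and $N\neq0$;
\item \emph{principal}: the roots are distinct, and fixed by $\zeta\mapsto\zeta^q$;
\item \emph{cuspidal}: the roots are distinct, and exchanged by $\zeta\mapsto\zeta^q$.
\end{itemize}
A representation $\rho$ of $G_F/P_F$ has type $\tau$ if and only if $\rho(s)$
has characteristic polynomial $f_\tau$, and is a scalar matrix or not according
as $\tau$ is scalar or not.

\subsection{Deformation rings with fixed type.}

Let $R_\tau=R^\square(\rhobar,\tau)$ be the reduced quotient of $R$ whose
spectrum is the Zariski closure of the $\bar E$-points of type $\tau$. It is
zero if there are no such points. Put $\bar R_\tau=R_\tau/\lambda$.

\subsection{$K$-types.}
\label{sec:Ktypes}

The representation $\sigma(\tau)$ is defined as in \cite[section~3.3]{Sho16},
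following Henniart.
\begin{itemize}
\item If $r=\chi\oplus\chi$ for a character $\chi$ of $\Oc_F^\times$, then
$\sigma(\tau)$ is $\chi\circ\det$ for $N=0$ and $\St\otimes(\chi\circ\det)$ for
$N\neq0$. Here $\St$ is the Steinberg representation of $GL_2(k)$.
\item If $r=\chi_1\oplus\chi_2$ for distinct characters of $\Oc_F^\times$, let
$n\geq1$ be least such that $\chi_1=\chi_2$ on $1+\pf^n$. Let
$K_0(n)\subset K$ consist of the matrices that are upper triangular modulo
$\pf^n$. Then $\sigma(\tau)$ is induced from the character
\begin{equation}\label{eq:ps}
g=\begin{pmatrix}a&b\\c&d\end{pmatrix}\longmapsto(\chi_1/\chi_2)(a)\,\chi_2(\det g)
\end{equation}
of $K_0(n)$.
\item Otherwise $\tau$ is the type of the Langlands parameter of a cuspidal
representation $\pi$ of $GL_2(F)$. By \cite[15.5]{BH06}, $\pi$ is compactly
induced from a cuspidal type $(\tilde J,\tilde\Lambda)$. Conjugate so that the
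maximal compact subgroup $J$ of $\tilde J$ lies in $K$, and put
$\Lambda=\tilde\Lambda|_J$. Then $\sigma(\tau)=\Ind_J^K\Lambda$.
\end{itemize}
Besides the character table of $GL_2(k)$, recalled in
section~\ref{sec:tameproj}, we use three facts in characteristic zero. Write
$\mu_M\cong k_M^\times$ for the group of roots of unity of order prime to $p$
in a finite extension $M$ of $F$.

\begin{enumerate}
\item[(K1)] (\cite{Hen02}.) The representation $\sigma(\tau)$ is irreducible,
depends only on $\tau$, and satisfies
$\sigma(\tau\otimes\chi)=\sigma(\tau)\otimes(\chi\circ\det)$. It occurs in some
irreducible representation of $GL_2(F)$, and every irreducible representation
in which it occurs has a parameter restricting to $r$ on $I_F$. Consequently
distinct types have non-isomorphic $\sigma(\tau)$; the two types with a given
scalar $r$ are distinguished by dimension.

\item[(K2)] (\cite[15.3, 15.5]{BH06}.) For a cuspidal type, either
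$\tilde J\subset F^\times K$, or $J=\mu_F\times J^1$ with $\mu_F$ central and
$J^1$ pro-$p$. These are the unramified and the ramified cases.

\item[(K3)] (\cite[19.2--19.4, 34.4]{BH06}.) Let $M/F$ be a tamely ramified
quadratic extension, possibly unramified. Let $\xi$ be a character of
$M^\times$ that is \emph{minimal of level $n\geq1$}: it is trivial on
$1+\pf_M^{n+1}$, and its restriction to $1+\pf_M^n$ does not factor through the
norm. For the type of $\Ind_M^F\xi$, we have $J=\mu_M\ltimes J^1$ with $J^1$
pro-$p$. The group $J^1$ and the representation $\Lambda|_{J^1}$, which is
irreducible, depend only on $\xi|_{1+\pf_M}$. Moreover
\[ \tr\Lambda(\zeta)=c(\zeta)\,\xi(\zeta)\qquad(\zeta\in\mu_M), \]
where $c$ vanishes nowhere and depends only on $M/F$ and $n$.
\end{enumerate}
Explicitly, for odd $n$ the function $c$ is trivial if $M/F$ is unramified, and
is the quadratic character of $\mu_F$ if $M/F$ is ramified. For even $n$ it is
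$q$ on $\mu_F$ and $-1$ elsewhere.

\section{The Breuil--M\'ezard conjecture}
\label{sec:BM}

\begin{definition}[{\cite[definition~4.1]{Sho16}}]\label{def:cycle}
For a type $\tau=(r,N)$, put
\[ \Cc(\rhobar,\tau)=\begin{cases}
Z^4(\bar R_\tau)&\text{if }N=0,\\
Z^4(\bar R_\tau)+Z^4(\bar R_{(r,0)})&\text{if }N\neq0.
\end{cases} \]
\end{definition}

\begin{theorem}\label{thm:BM}
Let $l\neq p$ be any primes. There are effective cycles
$\Cc(\rhobar,\theta)\in\Zc^4(\bar R)$, indexed by the irreducible
$\bar\FF$-representations $\theta$ of $K$, such that
\[ \Cc(\rhobar,\tau)=\sum_\theta m(\theta,\bar{\sigma(\tau)})\,\Cc(\rhobar,\theta) \]
for all inertial types $\tau$.
\end{theorem}

\begin{proof}
It is enough to find finitely many effective cycles $\Cc_i$ and $l$-projective
representations $\Pi_i$ such that
\begin{equation}\label{eq:goal}
\Cc(\rhobar,\tau)=\sum_i\dim\Hom_K(\Pi_i,\sigma(\tau))\,\Cc_i\qquad\text{for all }\tau.
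\end{equation}
Indeed, by lemma~\ref{lem:brauer} we may then take
$\Cc(\rhobar,\theta)=\sum_id_{\Pi_i}(\theta)\,\Cc_i$.

Suppose first that $\rhobar|_{P_F}$ is not scalar. Let $\Fc$ be the set of
types of $\bar E$-points of $R$. If $\Fc$ is empty then all the
$\Cc(\rhobar,\tau)$ vanish, so assume that it is not. No type in $\Fc$ has
scalar $r$, so $\Cc(\rhobar,\tau)=0$ for $\tau\notin\Fc$. By
proposition~\ref{prop:wildcycle}, $\Fc$ is finite and $\Cc(\rhobar,\tau)$ is
one and the same effective cycle for all $\tau\in\Fc$. By
proposition~\ref{prop:wildproj}, $\bigoplus_{\tau\in\Fc}\sigma(\tau)$ is
$l$-projective. With (K1), this gives \eqref{eq:goal} with a single term.

Suppose now that $P_F$ acts through a character, with image
$C\subset\FF^\times$. This character is $G_F$-invariant. Since $C$ is a
$p$-group and $I_F/P_F$ has pro-order prime to $p$, we have
$H^2(G_F/P_F,C)=H^2(\hat\ZZ,C)=0$. The character therefore extends to
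$G_F\to C$. Twisting by the Teichm\"uller lift of an extension identifies the
lifting rings, and twists the types and the $\sigma(\tau)$ compatibly. So we
may assume that $\rhobar$ is trivial on $P_F$.

Let $\bar f$ be the characteristic polynomial of $\rhobar(s)$, and let $\Fc$
now be the finite set of tame types for which $f_\tau$ reduces to $\bar f$.
Every lift of $\rhobar$ has type in $\Fc$, so $\Cc(\rhobar,\tau)=0$ for
$\tau\notin\Fc$. Proposition~\ref{prop:tamecycle} gives effective cycles $\Nc$
and $\Sc$ such that, for $\tau\in\Fc$,
\[ \Cc(\rhobar,\tau)=b(\tau)\,\Nc+a(\tau)\,\Sc, \]
with coefficients
\begin{equation}\label{eq:table}
\begin{array}{c|cccc}
\tau&\text{scalar}&\text{special}&\text{principal}&\text{cuspidal}\\ \hline
b(\tau)&0&1&1&1\\
a(\tau)&1&1&2&0
\end{array}
\end{equation}
By proposition~\ref{prop:tameproj}, both
$\bigoplus_{\tau\in\Fc}\sigma(\tau)^{\oplus b(\tau)}$ and
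$\bigoplus_{\tau\in\Fc}\sigma(\tau)^{\oplus a(\tau)}$ are $l$-projective. With
(K1), this gives \eqref{eq:goal} with two terms.
\end{proof}

\section{Calculations}
\label{sec:calc}

\subsection{The tame case.}

Suppose that $\rhobar$ is trivial on $P_F$, and let $\bar f$ and $\Fc$ be as at
the end of the proof above.

\begin{proposition}\label{prop:tamecycle}
There are effective cycles $\Nc,\Sc\in\Zc^4(\bar R)$ such that, for
$\tau\in\Fc$,
\[ Z^4(\bar R_\tau)=\begin{cases}
\Sc&\text{if $\tau$ is scalar,}\\
\Nc&\text{if $\tau$ is special or cuspidal,}\\
\Nc+2\Sc&\text{if $\tau$ is principal.}
\end{cases} \]
\end{proposition}

\begin{proof}
Let $X$ be the $\Oc$-scheme of pairs $(\Phi,\Sigma)\in GL_2\times GL_2$ with
$\Phi\Sigma=\Sigma^q\Phi$. A bar will denote a special fibre. By
\eqref{eq:tame}, $R$ is the completed local ring of $X$ at
$x=(\rhobar(\phi),\rhobar(s))$. Let $X_\tau$ be the locally closed subset of
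the generic fibre on which $\Sigma$ has characteristic polynomial $f_\tau$ and
is scalar or not according as $\tau$ is. Let $Y_\tau$ be its closure in $X$,
with the reduced structure. We compute $Z^4(\bar Y_\tau)$ and then complete at
$x$.

If $\bar f$ has a double root $\bar\zeta$, let $S\cong GL_{2,\FF}$ be the
subscheme $\Sigma=\bar\zeta$ of $\bar X$. Otherwise let $S$ be empty, with
$[S]=0$. For scalar $\tau$, the scheme $Y_\tau\cong GL_{2,\Oc}$ is given by
setting $\Sigma$ equal to the root of $f_\tau$, so $\bar Y_\tau=S$. In the next
two steps $\tau$ is not scalar. Put $f=f_\tau$, and let $X_f\subset X$ be the
closed subscheme on which $\Sigma$ has characteristic polynomial $f$.

\emph{Step 1: where $\Sigma$ is not scalar.} Let $X'\subset X$ be the open set
of points at which $\Sigma$ is not scalar. It is covered by the three open sets
on which $(v,\Sigma v)$ is a basis, for $v=e_1,e_2,e_1+e_2$. On the
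intersection of $X_f$ with such a set, the map
\[ (\Phi,\Sigma)\longmapsto(\Sigma v,\Phi v)\in\mathbb{A}^4_\Oc \]
is an open immersion. To see this, work over an $\Oc$-algebra $A$. Any vector
completing $v$ to a basis is $\Sigma v$ for a unique $\Sigma$ with
characteristic polynomial $f$, and then $(A^2,\Sigma)$ is the free
$A[t]/(f)$-module on $v$. The equation $\Phi\Sigma=\Sigma^q\Phi$ says that
$\Phi$ is an $A[t]$-linear map $(A^2,\Sigma)\to(A^2,\Sigma^q)$. Now $f(t)$
divides $f(t^q)$, because the $q$th power map permutes the roots of $f$. So
$f(\Sigma^q)=0$, and there is exactly one such $\Phi$ for each value of
$\Phi v$. Its invertibility is an open condition.

Thus $X_f\cap X'$ is smooth over $\Oc$ of relative dimension four. Its generic
fibre is $X_\tau$, so it equals $Y_\tau\cap X'$. Its special fibre depends only
on $\bar f$; let $N_0$ be the sum of the closures in $\bar X$ of the
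irreducible components of this special fibre. The points of $\bar Y_\tau$
outside $X'$ lie in $S$. Hence $\dim\bar Y_\tau\leq4$ and
\[ Z^4(\bar Y_\tau)=N_0+n_\tau[S] \]
for some $n_\tau\geq0$.

\emph{Step 2: the multiplicity along $S$.} We may assume that $S$ is not empty.
If $\tau$ is cuspidal, then at each $\bar E$-point of $X_\tau$ the matrix
$\Phi$ exchanges the eigenlines of $\Sigma$. So $\tr\Phi=0$ on $Y_\tau$. If
$\tau$ is special, then at each such point $\Sigma=\zeta(1+u)$ with $u\neq0$
nilpotent, and $\Phi u\Phi^{-1}=qu$. The eigenvalues of $\Phi$ are then in the
ratio $q$, so $q(\tr\Phi)^2=(q+1)^2\det\Phi$ on $Y_\tau$. Neither equation
holds identically on $S\cong GL_{2,\FF}$, so $n_\tau=0$ in both cases.

If $\tau$ is principal, then $f$ divides $t^q-t$. So $X_f$ is the scheme of
commuting pairs in which $\Sigma$ has characteristic polynomial $f$. Let
$D\subset GL_{2,\Oc}$ be the open set where the discriminant of $\Phi$ is
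invertible. \'Etale locally on $D$ we can diagonalise $\Phi$, and the matrices
commuting with $\Phi$ are then the diagonal ones. Hence the projection
$X_f|_D\to D$ is, \'etale locally on $D$, the projection
\[ D\times_\Oc\Spec\Oc[t]/(f)\longrightarrow D. \]
It follows that $X_f|_D$ is reduced and $\Oc$-flat, so equals $Y_\tau|_D$, and
that it is finite flat of degree two over $D$. Since $\bar f$ has a double
root, its special fibre is supported on $S|_D$, which maps isomorphically to
$\bar D$. Therefore $n_\tau=2$.

\emph{Step 3: completion.} We claim that $R_\tau=\hat\Oc_{Y_\tau,x}$ for all
$\tau\in\Fc$, where the right side means zero if $x\notin Y_\tau$. That ring is
reduced, since $Y_\tau$ is reduced and excellent. It is flat over $Y_\tau$, so
the preimage of the dense open set $X_\tau$ is dense and open in its spectrum.
The $\bar E$-points of this preimage are exactly the lifts of type $\tau$. They
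are dense in it, because $R[1/l]$ is a Jacobson ring whose residue fields at
maximal ideals are finite over $E$. This proves the claim.

Finally, $[W]\mapsto Z^4(\hat\Oc_{W,x})$ defines a homomorphism
$\Zc^4(\bar X)\to\Zc^4(\bar R)$ that preserves effectivity. It takes
$Z^4(\bar Y_\tau)$ to $Z^4(\bar R_\tau)$: filter the structure sheaf of the
affine scheme $\bar Y_\tau$ by structure sheaves of integral subschemes, and
use that completion is exact and preserves dimension. Let $\Nc$ and $\Sc$ be
the images of $N_0$ and $[S]$.
\end{proof}

\subsection{The wild case.}
\label{sec:wildcalc}

Suppose that $\rhobar|_{P_F}$ is not scalar. It is then either absolutely
irreducible or a sum of two distinct $\FF$-valued characters. Let $V=A^2$ be a
lift of $\rhobar$. The central idempotents of $\Oc[\rhobar(P_F)]$ decompose $V$
into isotypic parts $V_\alpha$, indexed by the constituents $\alpha$ of
$\rhobar|_{P_F}$, and $G_F$ permutes these parts. Choose one $\alpha$ in each
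orbit, and let $G_{M_\alpha}\supset P_F$ be its stabiliser. Then
\[ V=\bigoplus_\alpha\Ind_{M_\alpha}^FV_\alpha. \]
The algebra $M=\prod_\alpha M_\alpha$ does not depend on $V$. It is $F$ if
$\rhobar|_{P_F}$ is irreducible. Otherwise it is $F\times F$ or a tamely
ramified quadratic extension of $F$, and the $V_\alpha$ have rank one.

Let $\Delta$ be the group of characters $\nu=(\nu_\alpha)$ of
$k_M^\times=\prod_\alpha k_{M_\alpha}^\times$ of $l$-power order. They take
values in $1+\lambda\Oc$. Extend each $\nu_\alpha$ to a tame character of
$M_\alpha^\times$, and so of $G_{M_\alpha}$, by making it trivial on a fixed
uniformiser. Define
\[ V*\nu=\bigoplus_\alpha\Ind_{M_\alpha}^F(V_\alpha\otimes\nu_\alpha). \]
Fix coset representatives, including $1$, for each $G_F/G_{M_\alpha}$. They
identify the underlying $A$-module of $V*\nu$ with $V=A^2$, and the two actions
of $G_F$ then agree modulo $\lambda A$. So $V*\nu$ is again a lift of
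$\rhobar$. The construction is functorial in $A$, and
$(V*\nu)*\nu'=V*(\nu\nu')$. It therefore defines an action of $\Delta$ on the
$\Oc$-algebra $R$, and \emph{this action is trivial on $\bar R$}.

\begin{proposition}\label{prop:wildcycle}
Let $V$ be the lift given by an $\bar E$-point of $R$, and let $\tau_\nu$ be
the type of $V*\nu$. Then $\nu\mapsto\tau_\nu$ is a bijection from $\Delta$ to
the set of types of $\bar E$-points of $R$. The quotient $\bar R_{\tau_\nu}$ of
$\bar R$ is independent of $\nu$.
\end{proposition}

\begin{proof}
Let $V'$ be another such lift, and regard both as defined over the integers
$\Oc'$ of a finite extension of $E$. Since $P_F$ acts through a $p$-group, the
formation of $\Hom_{P_F}(V_\alpha,V'_\alpha)$ commutes with reduction. By
Schur's lemma this module is free of rank one, and a generator is an
isomorphism. The group $G_{M_\alpha}$ acts on it through a tame character
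$\psi_\alpha$ with trivial reduction, and
$V'_\alpha\cong V_\alpha\otimes\psi_\alpha$. The restrictions of the
$\psi_\alpha$ to inertia thus form an element $\nu(V')\in\Delta$, and
$\nu(V'*\nu)=\nu(V')\nu$.

The element $\nu(V')$ depends only on the type of $V'$, since it is read off
from the action of $I_{M_\alpha}$ on $\Hom_{P_F}(V_\alpha,V'_\alpha)[1/l]$.
Conversely, by Mackey's formula, $V'$ is isomorphic on $I_F$ to $V*\nu(V')$.
So $V'$ has type $\tau_\nu$ if and only if $\nu(V')=\nu$, which gives the
bijection.

It also shows that the automorphism of $\Spec R$ defined by $\nu$ carries the
$\bar E$-points of type $\tau_1$ onto those of type $\tau_\nu$. It therefore
carries $\Spec R_{\tau_1}$ onto $\Spec R_{\tau_\nu}$. As it is the identity on
$\Spec\bar R$, these two subschemes have the same special fibre.
\end{proof}

\section{Projective sums of types}
\label{sec:proj}

\subsection{The tame case.}
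\label{sec:tameproj}

Let $\Gamma=GL_2(k)$, and let $U$ be its group of upper triangular unipotent
matrices. Let $T_+\cong k^\times\times k^\times$ be the diagonal torus and
$T_-\cong\FF_{q^2}^\times$ a non-split torus. For $\epsilon=\pm1$ we have
$|\Gamma|=q(q+\epsilon)|T_\epsilon|$. A character $\chi$ of $T_\epsilon$ has a
conjugate $\chi^w$, obtained by exchanging the factors or by applying the $q$th
power map. It also defines a tame representation $r_\chi$ of $I_F$, namely
$\chi_1\oplus\chi_2$ if $\epsilon=1$ and $\chi=(\chi_1,\chi_2)$, and
$\chi\oplus\chi^w$ if $\epsilon=-1$.

Let $D_\epsilon(\chi)$ be the class function on $\Gamma$ with the following
values, where $z$ is central, $1\neq u\in U$, and $y$ is not central:
\[ \begin{array}{c|cccc}
g&z&zu&y\in T_\epsilon&y\in T_{-\epsilon}\\ \hline
D_\epsilon(\chi)(g)&(1+\epsilon q)\chi(z)&\chi(z)&\chi(y)+\chi^w(y)&0
\end{array} \]
Thus $D_+(\chi)$ is the character induced from $\chi$ on the Borel subgroup.
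For tame $\tau$ the representation $\sigma(\tau)$ factors through $\Gamma$. The
character table of $\Gamma$ and the level zero correspondence
\cite[section~6, 19.1, 34.4]{BH06} give
\begin{equation}\label{eq:DL}
D_\epsilon(\chi)=\begin{cases}
\epsilon\,\sigma(r_\chi,0)&\text{if }\chi\neq\chi^w,\\
\sigma(r_\chi,0)+\epsilon\,\sigma(r_\chi,N),\quad N\neq0,&\text{if }\chi=\chi^w.
\end{cases}
\end{equation}
The $r$ of a principal type is $r_\chi$ for exactly two characters, both of
$T_+$. The $r$ of a cuspidal type is $r_\chi$ for exactly two characters, both
of $T_-$. A scalar tame $r$ comes from exactly one character of each torus.

\begin{proposition}\label{prop:tameproj}
Let $\rhobar$ be trivial on $P_F$, and let $\Fc$, $a$ and $b$ be as in
\eqref{eq:table}. Then $\bigoplus_{\tau\in\Fc}\sigma(\tau)^{\oplus a(\tau)}$
and $\bigoplus_{\tau\in\Fc}\sigma(\tau)^{\oplus b(\tau)}$ are $l$-projective.
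\end{proposition}

\begin{proof}
Let $\Theta_\epsilon$ be the set of characters $\chi$ of $T_\epsilon$ with
$(r_\chi,0)\in\Fc$. Membership depends only on the reduction of $\chi$. So
$\Theta_\epsilon$ is a union of cosets, say $n_\epsilon$ of them, of the group
of characters of $l$-power order. By \eqref{eq:DL}, the first representation is
$\bigoplus_{\chi\in\Theta_+}\Ind_{K_0(1)}^K\chi$, which is $l$-projective by
lemma~\ref{lem:induced}.

Let $\psi$ be a non-trivial character of $U$. The table gives
$\langle D_\epsilon(\chi),\psi\rangle_U=\epsilon$, while $U$ acts trivially on
$\sigma(\tau)$ for scalar $\tau$. So $\sigma(\tau)$ occurs $b(\tau)$ times in
$\Ind_U^\Gamma\psi$. The second representation is therefore
$e\Ind_U^\Gamma\psi$, where $e\in\bar E[\Gamma]$ is the sum of the central
idempotents of the $\sigma(\tau)$ with $\tau\in\Fc$. Now $\Ind_U^\Gamma\psi$ is
$l$-projective, by lemma~\ref{lem:induced} with $A$ trivial. It remains to show
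that $e\in\Zl[\Gamma]$.

By \eqref{eq:DL}, the coefficient of $g^{-1}$ in $e$ is
\begin{align*}
e_g=\frac1{|\Gamma|}\sum_{\tau\in\Fc}\dim\sigma(\tau)\,\tr\sigma(\tau)(g)
&=\frac1{2|\Gamma|}\sum_\epsilon\sum_{\chi\in\Theta_\epsilon}(1+\epsilon q)D_\epsilon(\chi)(g)\\
&=\frac1{2q}\sum_\epsilon\frac{\epsilon}{|T_\epsilon|}\sum_{\chi\in\Theta_\epsilon}D_\epsilon(\chi)(g).
\end{align*}
Put $h_\epsilon=|T_\epsilon|^{-1}\sum_{\chi\in\Theta_\epsilon}\chi$. The sum
over a coset vanishes at elements of order divisible by $l$. At other elements
it is a root of unity times the $l$-part of $|T_\epsilon|$. So $h_\epsilon$
takes values in $\Zl$. As $\Theta_\epsilon$ is stable under $w$, the table
gives
\[ 2q\,e_g=\begin{cases}
2\epsilon\,h_\epsilon(y)&\text{if $g=y\in T_\epsilon$ is not central,}\\
h_+(z)-h_-(z)&\text{if }g=zu,\\
(q+1)h_+(z)+(q-1)h_-(z)&\text{if }g=z.
\end{cases} \]
This finishes the proof for odd $l$.

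If $l=2$ then $q$ is odd, and we need only show that
$h_+(z)-h_-(z)\in2\Zl$. We may assume that $z$ has odd order. The root of unity
$\chi(z)$ is then the same for all $\chi\in\Theta_+\sqcup\Theta_-$, because
$\chi$ restricts to $\det r_\chi$ on the centre, and the reduction of
$\det r_\chi$ is determined by $\bar f$. So $h_\epsilon(z)$ is this root of
unity times $n_\epsilon$, divided by an odd integer. Finally $(n_+,n_-)$ is
$(2,0)$, $(0,2)$ or $(1,1)$, according as the roots of $\bar f$ are distinct
and fixed by the $q$th power map, distinct and exchanged by it, or equal. In
each case $n_+\equiv n_-\bmod2$.
\end{proof}

\subsection{The wild case.}

We return to the notation of section~\ref{sec:wildcalc} and
proposition~\ref{prop:wildcycle}.

\begin{proposition}\label{prop:wildproj}
The representation $\bigoplus_{\nu\in\Delta}\sigma(\tau_\nu)$ is
$l$-projective.
\end{proposition}

\begin{proof}
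By lemma~\ref{lem:induced}, it suffices to find an open subgroup $J\subset K$,
a surjection $J\to k_M^\times$ with pro-$p$ kernel, and a representation
$\Lambda$ of $J$, such that
\begin{equation}\label{eq:twist}
\sigma(\tau_\nu)\cong\Ind_J^K(\Lambda\otimes\nu)\qquad\text{for all }\nu\in\Delta.
\end{equation}
In each case we take the pair $(J,\Lambda)$ that defines $\sigma(\tau_1)$.

Suppose that $M=F\times F$. Then $\tau_\nu=\chi_1\nu_1\oplus\chi_2\nu_2$, where
$\chi_1\neq\chi_2$ on $1+\pf$. The group $J=K_0(n)$ is thus the same for all
$\nu$. Map it to $k^\times\times k^\times$ by the diagonal entries $(a,d)$.
Since $\det g\equiv ad\bmod\pf$, replacing $\chi_i$ by $\chi_i\nu_i$ multiplies
\eqref{eq:ps} by $\nu_1(a)\nu_2(d)$. This is \eqref{eq:twist}.

Suppose that $M$ is a quadratic field extension. Then $\tau_\nu$ is the type of
$\Ind_M^F(\xi\nu)$, where $\xi$ differs from its conjugate on $1+\pf_M$. After
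twisting all the $\tau_\nu$ by one character of $F^\times$, we may assume that
$\xi$ is minimal of level $n\geq1$ \cite[18.2]{BH06}. The same then holds for
each $\xi\nu$, which agrees with $\xi$ on $1+\pf_M$. By (K3), the
representation of $J$ attached to $\xi\nu$ and the representation
$\Lambda\otimes\nu$ extend the same irreducible representation of $J^1$. So
they differ by a character of $J/J^1=\mu_M$. This character is trivial, since
both have the non-zero trace $c(\zeta)\xi(\zeta)\nu(\zeta)$ at each
$\zeta\in\mu_M$. This gives \eqref{eq:twist}.

Suppose finally that $M=F$. The $p$-group $\rhobar(P_F)$ then has an
absolutely irreducible representation of dimension two, so $p=2$. Let $\pi$ be
the cuspidal representation with parameter $V$, and let $\eta$ be the
unramified quadratic character of $F^\times$. As $V$ is irreducible on inertia,
Schur's lemma gives $V\otimes\eta\not\cong V$. Hence
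$\pi\otimes(\eta\circ\det)\not\cong\pi$. Since $\eta\circ\det$ is trivial on
$F^\times K$, the group $\tilde J$ is not contained in $F^\times K$. By (K2),
$J=\mu_F\times J^1$. The determinant is the squaring map on $\mu_F$, which has
odd order, so $\det:J\to k^\times$ is surjective with kernel $J^1$. Now
\eqref{eq:twist} follows from
$\sigma(\tau_1\otimes\nu)=\sigma(\tau_1)\otimes(\nu\circ\det)$.
\end{proof}

This completes the proof of theorem~\ref{thm:BM}.

\begin{remark}
As noted in \cite{Sho16}, $\Cc(\rhobar,\theta)$ is uniquely determined whenever
$\theta$ occurs in some $\bar{\sigma(\tau)}$. To see this, it is enough to
write $\theta$ as an integral combination of reductions of $K$-types. If $\tau$
is a twist of a tame type, this is the surjectivity of the decomposition map
for $\Gamma$ \cite[theorem~33]{Ser77}, since every irreducible representation
of $\Gamma$ is a $\sigma(\tau')$.

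For any other $\tau$, the reduction $\bar{\sigma(\tau)}$ is itself irreducible.
Indeed, apply \eqref{eq:twist} to an extension of $\tau$ to $G_F$ with finite
image, and take $H$ as in the proof of lemma~\ref{lem:induced}. By (K1),
$\Hom_H(\Lambda,\sigma(\tau))$ has dimension one. Hence so does
$\Hom_H(\bar\Lambda,\Ind_J^K\bar\Lambda)$, and it is spanned by the canonical
inclusion. A non-zero subrepresentation $W$ of $\Ind_J^K\bar\Lambda$ has a
non-zero $J$-map to $\bar\Lambda$. As $H$ acts semisimply,
$\Hom_H(\bar\Lambda,W)\neq0$. So $W$ contains the canonical copy of
$\bar\Lambda$, which generates $\Ind_J^K\bar\Lambda$.
\end{remark}

\end{document}
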